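\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,fullpage,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\tw}{\mathrm{tw}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\textsc{Gaussian Series, Meromorphic Jacobi Forms\\ and Umbral Moonshine Modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
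\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cheng and Duncan on the mock modularity of meromorphic Jacobi forms of weight one and integral or half-integral index. The completed polar part is identified with a sum of translates of a single modular invariant kernel. We show that the growth hypothesis of the theorem needs a correction, and we prove the theorem under a hypothesis that is necessary as well as sufficient. We also obtain their four umbral moonshine modules from one trace formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Umbral moonshine \cite{MUM} attaches mock modular forms to the elements of 23 finite groups, one for each Niemeier lattice with roots. The modules that it predicts exist \cite{DGO}, and one would like to construct them. Duncan--O'Desky \cite{DO} approached this problem by passing from the mock modular forms to meromorphic Jacobi forms, which can sometimes be realised as traces on free fields. Cheng--Duncan \cite{CD} extended the method to four cases of pure D-type by using forms of half-integral index.

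The passage from meromorphic Jacobi forms back to mock modular forms is due to Zwegers \cite{Z1} and Dabholkar--Murthy--Zagier \cite{DMZ}. The version needed for umbral moonshine is Theorem 2.6 of \cite{CD}, which is designated there as the main result. (Our numbering of \cite{CD} follows the arXiv version.) It expresses the polar part of a weight one form in terms of one Appell--Lerch sum and the Eichler--Zagier operators, and gives an explicit modular completion. The proof in \cite{CD} treats the residues as modular forms for congruence subgroups and studies their Fourier expansions. It then quotes the modularity of the completed higher level Appell functions \cite{Z2}. That result rests on computing the modular anomalies of two series in terms of Mordell integrals, and seeing that they cancel.

Our purpose is to give a simpler proof, in which no anomaly is computed and no theorem on Appell functions is quoted. We sum the translates of the function $e^{-\pi mz^2/\Im(\tau)}/z$, which is itself modular invariant, and identify the sum by means of one Gaussian integral. The only fact about modular forms that enters is that a bounded holomorphic modular function for $\SL_2(\ZZ)$ is constant.

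The kernel is not ours. Eguchi--Sugawara \cite{ES} found it in the elliptic genus of the cigar, and used it to write the completed Appell--Lerch sum of integral index as a Poincar\'e series. We give a short derivation of their formula that includes half-integral index, and apply it to the theorem of \cite{CD}. The use of the points $(\frac1n,0)$ in Lemma \ref{lem:inv} comes from \cite{CD}, and that lemma is a form of the description of the commutant of the modular group in \cite{CIZ}.

The statement of the theorem needs one repair. In \cite{CD} the form is assumed to be \emph{weak}, and this is used only to infer that its residues are bounded. The inference is valid when the poles are lattice points, as they are in the application to moonshine. In general it fails, and the theorem as printed has counterexamples (Proposition \ref{prop:weak}). We therefore assume that the residues are bounded. This is also necessary for the conclusion, so Theorem \ref{thm:main} covers every form for which the printed statement is true.

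The paper is organised as follows. The main theorem is proved in \S\S\ref{sec:ell}--\ref{sec:mock}, and its hypothesis is examined in \S\ref{sec:growth}. In \S\ref{sec:mod}, which is independent of that proof, we treat the module constructions, Theorems 3.1--3.4 of \cite{CD}. Their original proofs are already short, and our gain there is only to replace four arguments by one. In \S\ref{sec:disc} we discuss other weights and unbounded residues.

\section{Meromorphic Jacobi Forms and Their Completions}

Throughout, $m\in\frac12\ZZ$ is positive, as it must be for the theta series and Appell--Lerch sums to converge. Put $\tilde m:=m$ if $m\in\ZZ$, and $\tilde m:=2m$ otherwise. For $(\tau,z)\in\HH\times\CC$ write $\ex(x):=e^{2\pi ix}$, $q^a:=\ex(a\tau)$, $y^a:=\ex(az)$ and $v:=\Im(\tau)$.

\subsection{Elliptic Forms}\label{sec:ell}

For $s=(\alpha,\beta)$ and $s'=(\alpha',\beta')$ in $\QQ^2$ put $z_s:=\alpha\tau+\beta$ and $s\wedge s':=\alpha\beta'-\beta\alpha'$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ define
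\begin{align*}
(\phi|[s])(\tau,z)&:=\ex\big(m(\alpha^2\tau+2\alpha z+\alpha\beta)\big)\,\phi(\tau,z+z_s),\\
(\phi|_{k,m}\gamma)(\tau,z)&:=(c\tau+d)^{-k}\ex\big(-\tfrac{mcz^2}{c\tau+d}\big)\,\phi\big(\gamma\tau,\tfrac{z}{c\tau+d}\big).
\end{align*}
Direct substitution gives the usual rules (cf.\ Theorem 1.4 of \cite{EZ})
\begin{equation}\label{eq:rules}
\phi|[s]|[s']=\ex(m\,s\wedge s')\,\phi|[s+s'],\qquad \phi|[s]|_{k,m}\gamma=\phi|_{k,m}\gamma|[s\gamma].
\end{equation}
For $\nu=(\lambda,\mu)\in\ZZ^2$ let $\epsilon(\nu):=\ex(m(\lambda\mu+\lambda+\mu))$. This sign is $1$ on $2\ZZ^2$ and $(-1)^{2m}$ elsewhere, so it is $\SL_2(\ZZ)$-invariant. It satisfies $\epsilon(\nu+\nu')=\epsilon(\nu)\epsilon(\nu')\ex(m\,\nu\wedge\nu')$, so $\phi|_m\nu:=\epsilon(\nu)\phi|[\nu]$ is an action of $\ZZ^2$. Call $\phi$ \emph{elliptic} if it is fixed by this action. In that case
\begin{equation}\label{eq:shift}
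\phi|[s+\nu]=\epsilon(\nu)\ex(m\,s\wedge\nu)\,\phi|[s].
\end{equation}
An elliptic function $\phi$ that is fixed by all the $|_{k,m}\gamma$ is said to \emph{transform with weight $k$} and index $m$.

Say that a function $D:\QQ^2\to\CC$ is \emph{invariant} if it is supported on finitely many classes modulo $\ZZ^2$, and
\begin{equation}\label{eq:inv}
D_{s+\nu}=\epsilon(\nu)\ex(m\,s\wedge\nu)D_s,\qquad D_{s\gamma}=D_s
\end{equation}
for all $\nu\in\ZZ^2$ and $\gamma\in\SL_2(\ZZ)$. For $n|\tilde m$ set $\delta_n(s):=\frac1n\epsilon(ns)$ if $ns\in\ZZ^2$, and $\delta_n(s):=0$ otherwise.

\begin{lem}\label{lem:inv}
The invariant functions are the linear combinations of the $\delta_n$ with $n|\tilde m$.
\end{lem}

\begin{proof}
Clearly $\delta_n(s\gamma)=\delta_n(s)$. Let $ns\in\ZZ^2$ and put $j:=ns\wedge\nu\in\ZZ$. The first rule in (\ref{eq:inv}) for $\delta_n$ amounts to $\epsilon(n\nu)\ex(mnj)=\epsilon(\nu)\ex(mj/n)$. Both sides are $1$ if $m\in\ZZ$. Otherwise $n$ and $2m/n$ are odd, and both sides are $\epsilon(\nu)(-1)^j$.

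Now let $D\neq0$ be invariant, and let $n$ be the largest order in $\QQ^2/\ZZ^2$ of a point of its support. By Euclid's algorithm, $\SL_2(\ZZ)$ moves any point of order $n$ to some $(\frac an,0)$ with $\gcd(a,n)=1$. Adding $(0,1)$ gives $\frac1n(a,n)$, which $\SL_2(\ZZ)$ moves to $s_0:=(\frac1n,0)$. So an invariant function vanishes at all points of order $n$ if it vanishes at $s_0$. In particular $D_{s_0}\neq0$. Since $s_0\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)=s_0+(0,1)$, the rules (\ref{eq:inv}) give $\ex(m+\frac mn)=1$, which means that $n|\tilde m$. Subtract from $D$ the multiple of $\delta_n$ that agrees with it at $s_0$. The difference is supported on points of order less than $n$, and we conclude by induction.
\end{proof}

For $n|\tilde m$ the \emph{Eichler--Zagier operator} acts on elliptic functions by
\begin{equation}\label{eq:W}
\phi|\W_m(n):=\frac1n\sum_{a,b=0}^{n-1}\epsilon(a,b)\,\phi|[(\tfrac an,\tfrac bn)]=\sum_{s\in\QQ^2/\ZZ^2}\delta_n(s)\,\phi|[s].
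\end{equation}
On the support of $\delta_n$ we have $2ms\in\ZZ^2$. So, by (\ref{eq:shift}) and (\ref{eq:inv}), each term depends only on the class of $s$.

For $\ell,r\in\ZZ+m$ put $t_\ell:=\ex(m\ell)y^\ell q^{\ell^2/4m}$, and define
\[
\theta_{m,r}:=\sum_{\ell\equiv r\,(2m)}t_\ell,\qquad
\theta^1_{m,r}(\tau):=\sum_{\ell\equiv r\,(2m)}\ell\,t_\ell(\tau,0),\qquad
\theta^{1,*}_{m,r}(\tau):=\int_{-\bar\tau}^{i\infty}\frac{\theta^1_{m,r}(\tau')\,{\rm d}\tau'}{\sqrt{-i(\tau+\tau')}}.
\]
Sums over $r$ or $r'$ will run over $\ZZ+m$ modulo $2m$. Let $\Omega_m(n)_{r,r'}$ be $1$ if $r-r'$ is divisible by $2m/n$ and $r+r'$ is divisible by $2n$ (for $m\in\ZZ$) or by $n$ (for $m\notin\ZZ$). Let it be $0$ otherwise.

\begin{lem}\label{lem:W}
If $\phi$ transforms with weight $k$ then so does $\phi|\W_m(n)$. Also,
\[
\theta_{m,r}|\W_m(n)=\sum_{r'}\Omega_m(n)_{r,r'}\theta_{m,r'}.
\]
\end{lem}

\begin{proof}
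By (\ref{eq:rules}), the operators $[s]$ in (\ref{eq:W}) commute with the action of $\ZZ^2$, and $\SL_2(\ZZ)$ permutes the terms. This proves the first claim. For the second, put $\ell':=\ell+2ma/n$. Then $\ex(m(\ell-\ell'))=\ex(ma)$, and substitution gives
\begin{equation}\label{eq:t}
\epsilon(a,b)\,t_\ell|[(\tfrac an,\tfrac bn)]=\ex(bx)\,t_{\ell'},\qquad x:=\frac{\ell+\ell'}{2n}+m(a+1).
\end{equation}
Here $nx=(\ell+mn)+a(\frac mn+mn)$ is an integer. So the average over $b$ is $t_{\ell'}$ if $x\in\ZZ$, and is $0$ otherwise. For $m\in\ZZ$ the condition $x\in\ZZ$ says that $2n$ divides $\ell+\ell'$. For $m\notin\ZZ$, as $n$ is odd, it says that $n$ divides $2nx$, or equivalently $\ell+\ell'$. Now sum over $a$ and over $\ell\equiv r$.
\end{proof}

\subsection{Residues}\label{sec:res}

Let $J^{\mst}_{k,m}$ be the space of quotients $\psi=\phi_1/\phi_2$ of holomorphic Jacobi forms for $\SL_2(\ZZ)$, with $\psi$ of weight $k$ and index $m$, such that the following holds for every $\tau$. The function $\phi_2(\tau,\cdot)$ is not identically zero, and the poles of $\psi(\tau,\cdot)$ are simple and lie in $\QQ\tau+\QQ$. The \emph{residues} of $\psi$ are the functions
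\[
D_s(\tau):=2\pi i\ex(m\alpha z_s)\Res_{z=z_s}\psi(\tau,z)=2\pi i\Res_{z=0}(\psi|[s])(\tau,z).
\]
Each component of the polar divisor of $\psi$ has uncountably many points on the countably many disjoint curves $z=z_s$, so it is one of these curves. Hence the $D_s$ are holomorphic. They vanish outside finitely many classes modulo $\ZZ^2$, because $\phi_2(\tau,\cdot)$ has finitely many zeros modulo $\ZZ\tau+\ZZ$. Taking residues at $z=0$ in (\ref{eq:shift}) and (\ref{eq:rules}) we get
\begin{equation}\label{eq:D}
D_{s+\nu}(\tau)=\epsilon(\nu)\ex(m\,s\wedge\nu)D_s(\tau),\qquad D_{s\gamma}(\tau)=(c\tau+d)^{1-k}D_s(\gamma\tau).
\end{equation}
We say that $\psi$ has \emph{bounded residues} if each $D_s$ is bounded as $v\to\infty$.

To define the polar part, for $c\in\QQ$ let $\R_c$ be the meromorphic function on $\CC$ that is given for $\Im(z)\neq0$ by the geometric series
\begin{equation}\label{eq:R}
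\R_c(z):=-\frac12\sum_{\ell\in\ZZ+m}\big(\sgn\Im(z)+\sgn(\ell-c)\big)y^\ell,
\end{equation}
where $\sgn0:=0$. Its poles are simple and lie at the integers, and its residue at $0$ is $\frac1{2\pi i}$. Put $\Av(f):=\sum_{\lambda\in\ZZ}f|_m(\lambda,0)$. The \emph{Appell--Lerch sums} and the \emph{polar part} of $\psi$ are
\[
\A^s:=\Av\big(\ex(-m\alpha z_s)\R_{-2m\alpha}(z-z_s)\big),\qquad \psi^P:=\sum_{s\in\QQ^2/\ZZ^2}D_s\A^s,
\]
with any choice of representatives. These are the definitions of \cite{CD}. The function $\A^s$ is elliptic, its poles lie in $z_s+\ZZ\tau+\ZZ$, and it is normalised so that $\psi^P$ has the same residues as $\psi$. We write $\A:=\A^{(0,0)}=\Av(\R_0)$.

\subsection{The Gaussian Series}

Define
\[
\kappa(\tau,z):=\frac{e^{-\pi mz^2/v}}{2\pi iz},\qquad K:=\sum_{\nu\in\ZZ^2}\kappa|_m\nu,\qquad \sigma:=\frac{(-1)^{2m}}{2i\sqrt{2m}}.
\]
For integral $m$ the next result is the formula of Eguchi--Sugawara \cite{ES}.

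\begin{lem}\label{lem:K}
The series $K$ transforms with weight $1$, and $K=\A+\sigma\sum_r\theta^{1,*}_{m,r}\theta_{m,r}$.
\end{lem}

\begin{proof}
The series converges absolutely away from its poles, since
\begin{equation}\label{eq:decay}
\big|(\kappa|[s])(\tau,z)\big|=e^{2\pi m\Im(z)^2/v}\,\frac{e^{-\pi m|z+z_s|^2/v}}{2\pi|z+z_s|}.
\end{equation}
It is elliptic by construction. The identity
\[
\frac1{(c\tau+d)^2\,\Im(\gamma\tau)}=\frac1v-\frac{2ic}{c\tau+d}
\]
shows that $\kappa|_{1,m}\gamma=\kappa$. So, by (\ref{eq:rules}), $\gamma$ permutes the terms of $K$. This proves the first claim.

We have $K=\Av(G)$, where $G(z):=\sum_{\mu\in\ZZ}\ex(m\mu)\kappa(\tau,z+\mu)$. For $\Im(z)\neq0$ the Fourier series of $G$ is $\sum_{\ell\in\ZZ+m}I(\ell)y^\ell$, where
\[
I(t):=\int_{\Im(w)=\Im(z)}\kappa(\tau,w)\ex(-tw)\,{\rm d}w.
\]
Since $\kappa$ is odd with residue $\frac1{2\pi i}$, we have $I(0)=-\frac12\sgn\Im(z)$. Differentiation in $t$ removes the pole and leaves a Gaussian integral, namely $I'(t)=-\sqrt{v/m}\,e^{-\pi vt^2/m}$. Therefore
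\[
I(\ell)=-\tfrac12\big(\sgn\Im(z)+\sgn\ell\big)+\rho(\ell),\qquad \rho(\ell):=\sgn(\ell)\sqrt{v/m}\int_{|\ell|}^\infty e^{-\pi vt^2/m}\,{\rm d}t.
\]
Comparison with (\ref{eq:R}) gives $G=\R_0+\sum_\ell\rho(\ell)y^\ell$, and this extends to real $z$ by continuity.

Now apply $\Av$. The case $n=1$ of (\ref{eq:t}) gives $\Av(t_\ell)=\theta_{m,\ell}$, so
\[
K=\A+\sum_{\ell\in\ZZ+m}\ex(-m\ell)\,q^{-\ell^2/4m}\rho(\ell)\,\theta_{m,\ell}.
\]
The rearrangement is justified by the bound $|\rho(\ell)|\leq e^{-\pi v\ell^2/m}$. Finally, $\ex(-m\ell)=(-1)^{2m}\ex(m\ell)$, and the substitution $2vt^2=-i\ell^2(\tau+\tau')$ in $\rho(\ell)$ yields
\[
\ex(-m\ell)\,q^{-\ell^2/4m}\rho(\ell)=\sigma\int_{-\bar\tau}^{i\infty}\frac{\ell\,t_\ell(\tau',0)\,{\rm d}\tau'}{\sqrt{-i(\tau+\tau')}}.
\]
The sum of these terms over $\ell\equiv r$ is $\sigma\theta^{1,*}_{m,r}$.
\end{proof}

\subsection{Mock Modularity}\label{sec:mock}

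\begin{thm}\label{thm:main}
Let $\psi\in J^{\mst}_{1,m}$. There are constants $c_n\in\CC$ such that
\begin{equation}\label{eq:polar}
\psi^P=\sum_{n|\tilde m}c_n\,\A|\W_m(n)
\end{equation}
if and only if $\psi$ has bounded residues. In that case
\begin{equation}\label{eq:hat}
\hat\psi^P:=\psi^P+\sigma\sum_r\theta_{m,r}\sum_{n|\tilde m}c_n\sum_{r'}\Omega_m(n)_{r,r'}\,\theta^{1,*}_{m,r'}
\end{equation}
transforms as a Jacobi form of weight $1$ and index $m$.
\end{thm}

\begin{proof}
Suppose first that $s\in\QQ^2$ satisfies $2ms\in\ZZ^2$. Then $\R_{-2m\alpha}=y^{-2m\alpha}\R_0$, so $\A^s=\Av(\R_0|[-s])$. The operator $[-s]$ commutes with $\Av$ by (\ref{eq:rules}), so $\A^s=\A|[-s]$. As $\delta_n$ is even, we obtain
\[
\A|\W_m(n)=\sum_{s\in\QQ^2/\ZZ^2}\delta_n(s)\A^s.
\]
Comparing residues, we see that (\ref{eq:polar}) is equivalent to $D=\sum_nc_n\delta_n$. In particular it forces the residues to be bounded.

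Conversely, suppose that they are bounded. The factors in the first rule of (\ref{eq:D}) are roots of unity of bounded order, so there are only finitely many distinct functions $D_s$. By the second rule, $\SL_2(\ZZ)$ permutes them. Their elementary symmetric functions are thus holomorphic, $\SL_2(\ZZ)$-invariant and bounded at the cusp, hence constant. So each $D_s$ takes finitely many values, and is constant. Now (\ref{eq:D}) says that $D$ is invariant, and Lemma \ref{lem:inv} gives $D=\sum_nc_n\delta_n$.

Finally, apply $\sum_nc_n\W_m(n)$ to the identity of Lemma \ref{lem:K}. By (\ref{eq:polar}), Lemma \ref{lem:W} and the symmetry of $\Omega_m(n)$, the result is
\[
\sum_{n|\tilde m}c_n\,K|\W_m(n)=\hat\psi^P.
\]
The left side transforms with weight $1$, by Lemmas \ref{lem:K} and \ref{lem:W}.
\end{proof}

For half-integral $m$ we have $\sigma=i/(2\sqrt{2m})$, which is the constant in \cite{CD}. For integral $m$ the sign printed there should be reversed.

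The difference $\psi-\psi^P$ is elliptic and entire in $z$, so it has the form $\sum_rh_r(\tau)\theta_{m,r}$. Subtracting from it the correction term in (\ref{eq:hat}) gives $\psi-\hat\psi^P$, which transforms with weight $1$. This is the mock modularity of the $h_r$.

\subsection{The Growth Condition}\label{sec:growth}

In \cite{CD} a form $\psi\in J^{\mst}_{k,m}$ is called \emph{weak} if, for each fixed $z$, the function $\tau\mapsto\psi(\tau,z)$ is bounded as $v\to\infty$ along paths that avoid poles. Proposition 2.2 there asserts that a weak form has bounded residues. To examine this we use the classical functions $\eta:=q^{1/24}\prod_{n>0}(1-q^n)$ and
\begin{align*}
\theta_1(\tau,z)&:=-iq^{\frac18}y^{\frac12}\prod_{n>0}(1-y^{-1}q^{n-1})(1-yq^n)(1-q^n),\\
\theta_2(\tau,z)&:=q^{\frac18}y^{\frac12}\prod_{n>0}(1+y^{-1}q^{n-1})(1+yq^n)(1-q^n).
\end{align*}

\begin{prop}\label{prop:weak}
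A weak form whose poles lie in $\ZZ\tau+\ZZ$ has bounded residues. On the other hand,
\[
\psi_0:=\frac{\eta(\tau)^3\,\theta_1(\tau,7z)}{\theta_1(\tau,z)\,\theta_1(\tau,5z)}
\]
is a weak form in $J^{\mst}_{1,23/2}$ for which (\ref{eq:polar}) fails.
\end{prop}

\begin{proof}
Let $\psi$ be weak with poles in $\ZZ\tau+\ZZ$. Then $\phi:=\psi\theta_1/\eta^3$ is holomorphic on $\HH\times\CC$ and has period $1$ in $\tau$. For $z\notin\ZZ$ it is bounded as $v\to\infty$, so its coefficients at negative powers of $q$ vanish. By continuity they also vanish at $z=0$. Each nonzero $D_s$ is a constant multiple of $\phi(\tau,0)$, so the first claim follows.

After multiplication by $\eta^{18}$, the numerator and denominator of $\psi_0$ are holomorphic Jacobi forms for $\SL_2(\ZZ)$. Their weights are $11$ and $10$, and their indices are $\frac{49}2$ and $13$. The poles of $\psi_0$ are simple and are exactly the $5$-torsion points. For fixed $z\notin\frac15\ZZ$ the product formulas show that $\psi_0$ has a finite limit as $v\to\infty$, so $\psi_0$ is weak. But $\psi_0^P$ has a pole at $z=\frac15$, whereas the right side of (\ref{eq:polar}) has poles only at $23$-torsion points.
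\end{proof}

\section{Umbral Moonshine Modules}\label{sec:mod}

Let $d\in\{4,3,2,1\}$ and $m=\frac{12}d-\frac12$. The umbral group of the Niemeier root system $D_{24/d}^{\oplus d}$ is the symmetric group $S_d$. For $g\in S_d$ the umbral mock modular form is defined in Appendix B.3 of \cite{DGO} through a meromorphic Jacobi form $\psi_g$ of weight $1$ and index $m$. This form is the sum of a multiple of $\A$ and a combination of the $\theta_{m,r}$, whose coefficients give the components of the mock modular form. In particular its poles lie in $\ZZ\tau+\ZZ$. Table \ref{tab:forms} lists the $\psi_g$ as they are reproduced in \cite{CD}.\footnote{The entry for 4A in the arXiv version of \cite{CD} lacks the factor $\theta_2(\tau,z)^{-1}$. This is a misprint: without it the function has weight $\frac32$ and index $3$, and the product formula in the proof of Theorem 3.1 there contains it.}

The modules of \cite{CD} are built from two representations $\gt a^+$ and $\gt b^+$ of $S_d$, whose summands carry integer \emph{charges}, written here as subscripts:
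\[
\begin{array}{c|cccc}
d&4&3&2&1\\\hline
\gt a^+&U_2&\mathrm{sign}_3&\CC_4&\CC_6\\
\gt b^+&\mathrm{std}_1&\mathrm{std}_1&\mathrm{std}_1\oplus\mathrm{std}_2&\CC_2\oplus\CC_3
\end{array}
\]
Here $\mathrm{std}$ is the permutation representation with one trivial summand removed, and $U$ is the representation $\mathrm{std}$ of the quotient $S_3$ of $S_4$. Let $\gt e^+$ be trivial, of dimension $1$ and charge $0$. Let $\gt e^-$, $\gt a^-$ and $\gt b^-$ be the duals, with opposite charges, and put $\gt e:=\gt e^+\oplus\gt e^-$, and similarly for $\gt a$ and $\gt b$.

Let $W$ be the tensor product of the Clifford module vertex operator superalgebras of $\gt e$ and $\gt a$ with the Weyl module vertex operator algebra of $\gt b$. Let $W_\tw$ be its canonically twisted module (see \S2 of \cite{DO}). As a vector space, $W_\tw$ is freely generated from an $S_d$-invariant ground state by the modes $u(-n)$ for $n>0$ and $u$ in $\gt e$, $\gt a$ or $\gt b$, and the modes $u(0)$ for $u$ in $\gt e^-$, $\gt a^-$ or $\gt b^-$. The modes of $\gt e$ and $\gt a$ are odd, those of $\gt b$ are even, and $(-1)^F$ denotes the parity.

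The mode $u(-n)$ adds $n$ to $L(0)$ and adds the charge of $u$ to $J(0)$. A further operator $J_{\gt e}(0)$ is $\frac12$ on the ground state and is shifted by $\pm1$ by the modes of $\gt e^\pm$. Each basis vector of charge $c$ in $\gt e^+\oplus\gt a^+$ contributes $(\frac c2,\frac18)$ to the eigenvalues of $(J(0),L(0))$ on the ground state, and each one in $\gt b^+$ contributes $(-\frac c2,-\frac18)$. Define
\[
\widetilde\psi_g:=-2\tr\big(gJ_{\gt e}(0)(-1)^Fy^{J(0)}q^{L(0)}\,\big|\,W_\tw\big).
\]

\begin{table}[ht]
\centering\small
\caption{The forms $\psi_g$. We abbreviate $\theta_j(\tau,cz)$ to $\theta_j(cz)$ and $\eta(\tau)$ to $\eta$. Everything after a solidus is in the denominator.}\label{tab:forms}
\medskip
\begin{tabular}{cclll}\toprule
$d$&$[g]$&cycles&$\psi_g$&$\Pi_g$\\\midrule
4&1A&$1^4$&$2i\eta^3\theta_1(2z)^2/\theta_1(z)^3$&$\Theta_{1,2}^2/\Theta_{1,1}^3$\\
&2A&$2^2$&$-2i\eta^3\theta_1(2z)^2/\theta_1(z)\theta_2(z)^2$&$\Theta_{1,2}^2\Theta_{1,1}/\Theta_{2,1}^2$\\
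&3A&$1\cdot3$&$2i\eta^3\theta_1(3\tau,6z)/\theta_1(2z)\theta_1(3\tau,3z)$&$\Theta_{3,2}/\Theta_{1,2}\Theta_{3,1}$\\
&2B&$1^2\cdot2$&$2i\eta^3\theta_1(2z)\theta_2(2z)/\theta_1(z)^2\theta_2(z)$&$\Theta_{2,2}/\Theta_{1,1}\Theta_{2,1}$\\
&4A&$4$&$-2i\eta\,\eta(2\tau)\theta_1(2z)\theta_2(2z)/\theta_2(z)\theta_2(2\tau,2z)$&$\Theta_{2,2}\Theta_{1,1}/\Theta_{4,1}$\\\midrule
3&1A&$1^3$&$2i\eta^3\theta_1(3z)/\theta_1(z)^2$&$\Theta_{1,3}/\Theta_{1,1}^2$\\
&2A&$1\cdot2$&$2i\eta^3\theta_2(3z)/\theta_1(z)\theta_2(z)$&$\Theta_{2,3}/\Theta_{1,3}\Theta_{2,1}$\\
&3A&$3$&$-2i\eta(3\tau)\theta_1(z)\theta_1(3z)/\theta_1(3\tau,3z)$&$\Theta_{1,3}\Theta_{1,1}/\Theta_{3,1}$\\\midrule
2&1A&$1^2$&$2i\eta^3\theta_1(4z)/\theta_1(z)\theta_1(2z)$&$\Theta_{1,4}/\Theta_{1,1}\Theta_{1,2}$\\
&2A&$2$&$-2i\eta^3\theta_1(4z)/\theta_2(z)\theta_2(2z)$&$\Theta_{1,4}\Theta_{1,1}\Theta_{1,2}/\Theta_{2,1}\Theta_{2,2}$\\\midrule
1&1A&$1$&$2i\eta^3\theta_1(6z)/\theta_1(2z)\theta_1(3z)$&$\Theta_{1,6}/\Theta_{1,2}\Theta_{1,3}$\\\bottomrule
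\end{tabular}
\end{table}

\begin{thm}\label{thm:mod}
For each $d$ and each $g\in S_d$, the series $\widetilde\psi_g$ is the expansion of $\psi_g$ in the domain $0<-\Im(z)<\Im(\tau)$.
\end{thm}

\begin{proof}
All charges are at most $3$ on $\gt b^+$, so the trace converges absolutely for $0<-\Im(z)<\frac13\Im(\tau)$. We work in this smaller domain first. Since $\dim\gt b^+=\dim\gt a^++1$, we may replace $\frac18$ by $\frac1{12}$ in all the ground state contributions. An eigenvector of $g$ in $\gt a^+$, with eigenvalue $\zeta$ and charge $c$, then contributes to the trace the factor
\[
P_{\zeta,c}:=q^{\frac1{12}}y^{\frac c2}\prod_{n>0}(1-\bar\zeta y^{-c}q^{n-1})(1-\zeta y^cq^n).
\]
An eigenvector in $\gt b^+$ contributes $P_{\zeta,c}^{-1}$, and $\gt e$ contributes $y\partial_yP_{1,1}|_{y=1}=\eta^2$.

Put $\Theta_{k,c}:=\prod_{\zeta^k=1}P_{\zeta,c}$. Every summand of $\gt a^+$ or $\gt b^+$ is a permutation representation with a trivial summand removed. So a summand of charge $c$ in $\gt a^+$ contributes one factor $\Theta_{k,c}$ for each $k$-cycle of $g$, divided by $\Theta_{1,c}$. A summand of $\gt b^+$ contributes the reciprocal. Hence $\widetilde\psi_g=-2\eta^2\Pi_g$, with $\Pi_g$ as in Table \ref{tab:forms}. On the other hand, the identity $\prod_{\zeta^k=1}(1-\zeta X)=1-X^k$ gives
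\[
\theta_1(k\tau,kcz)=-i\eta(k\tau)\Theta_{k,c},\qquad \theta_2(k\tau,kcz)=\eta(k\tau)\Theta_{2k,c}/\Theta_{k,c},
\]
and these substitutions turn each listed $\psi_g$ into $-2\eta^2\Pi_g$.

The poles of $\psi_g$ lie in $\ZZ\tau+\ZZ$, so $y^{-1/2}\psi_g$ is holomorphic in $(q,y)$ on the connected Reinhardt domain $0<|q|<|y|^{-1}<1$. It has a single Laurent expansion there, and this must be the one we have found on the smaller domain.
\end{proof}

\section{Discussion}\label{sec:disc}

\noindent\emph{Other Weights and Unbounded Residues}
\smallskip

The kernel $\kappa$ supplies a completion even when (\ref{eq:polar}) fails. For any $k$ and any $\psi\in J^{\mst}_{k,m}$ consider
\[
\Psi:=\sum_{s\in\QQ^2}D_s\,\kappa|[-s].
\]
This converges by (\ref{eq:decay}). By (\ref{eq:rules}) and (\ref{eq:D}), the elliptic and weight $k$ modular actions permute its terms, so $\Psi$ transforms with weight $k$. It has the same poles and residues as $\psi$. Hence $\Psi-\psi^P$ is elliptic and entire in $z$, and so it is a combination of the $\theta_{m,r}$ with coefficients depending only on $\tau$. In the situation of Theorem \ref{thm:main}, unfolding $\sum_nc_nK|\W_m(n)$ shows that $\Psi=\hat\psi^P$.

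Thus every polar part has a modular completion, including that of $\psi_0$, as is shown for integral index in \S8.3 of \cite{DMZ}. The weight and the growth condition serve only to make the residues constant, and it is this that brings in the Eichler--Zagier operators.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{MUM}
M.~C.~N. Cheng, J.~F.~R. Duncan and J.~A. Harvey, ``Umbral moonshine and the Niemeier lattices,'' \emph{Res. Math. Sci.} \textbf{1} (2014), arXiv:1307.5793.

\bibitem{DGO}
J.~F.~R. Duncan, M.~J. Griffin and K.~Ono, ``Proof of the umbral moonshine conjecture,'' \emph{Res. Math. Sci.} \textbf{2} (2015), arXiv:1503.01472.

\bibitem{DO}
J.~F.~R. Duncan and A.~O'Desky, ``Super vertex algebras, meromorphic Jacobi forms and umbral moonshine,'' arXiv:1705.09333.

\bibitem{CD}
M.~C.~N. Cheng and J.~F.~R. Duncan, ``Meromorphic Jacobi forms of half-integral index and umbral moonshine modules,'' \emph{Comm. Math. Phys.} \textbf{370} (2019), 759--780, arXiv:1707.01336.

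\bibitem{Z1}
S.~Zwegers, \emph{Mock Theta Functions}, PhD thesis, Utrecht University, 2002, arXiv:0807.4834.

\bibitem{DMZ}
A.~Dabholkar, S.~Murthy and D.~Zagier, ``Quantum black holes, wall crossing, and mock modular forms,'' arXiv:1208.4074.

\bibitem{Z2}
S.~Zwegers, ``Multivariable Appell functions,'' preprint, 2010.

\bibitem{ES}
T.~Eguchi and Y.~Sugawara, ``Compact formulas for the completed mock modular forms,'' arXiv:1407.7721.

\bibitem{CIZ}
A.~Cappelli, C.~Itzykson and J.-B. Zuber, ``The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories,'' \emph{Comm. Math. Phys.} \textbf{113} (1987), 1--26.

\bibitem{EZ}
M.~Eichler and D.~Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.

\end{thebibliography}

\end{document}
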